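# A short proof of the Xiao–Zhu theorem on Tate cycles on Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao and Zhu studied special fibres of Shimura varieties of Hodge type whose basic locus is middle-dimensional. They proved that its components are generically independent in cohomology, and that for certain compact Shimura varieties they span the generic Tate classes. We give a short proof. Instead of computing the intersection matrix of the components, we detect them by cohomology classes obtained as fibrewise Lefschetz–Verdier traces. The proof uses no moduli of local shtukas and needs no hypothesis on the centre.

## 1. Introduction

### 1.1. The theorem

Let $(G,\mathsf X)$ be a Shimura datum of Hodge type and let $p>2$. Let $K=K_pK^p$, with $K_p$ hyperspecial and $K^p$ sufficiently small. Let $S$ be the special fibre over $k=\overline{\mathbb F}_p$ of the canonical integral model [Ki]. Put $d=\dim S$, and let $S_b$ be the basic Newton stratum. Coefficients are in $\Lambda=\overline{\mathbb Q}_\ell\cong\mathbb C$, and Tate twists are mostly suppressed. The Hecke algebra is $\mathcal H_K=\mathcal H_p\otimes\mathcal H^p$.

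Fix a Borel subgroup $B=TU$ over $\mathbb Z_p$. The Frobenius $\sigma$ acts on $X_*(T)=X^*(\hat T)$ with $\sigma^m=1$. Put $\mathrm{Nm}=1+\sigma+\dots+\sigma^{m-1}$.

Let $\mu$ be the dominant conjugate of the inverse of the Hodge cocharacter (called $\mu^*$ in [XZ]). Let $V$ be the minuscule representation of $\hat G$ with highest weight $\mu$. Let $\mathcal T$ be the set of weights $\lambda$ of $V$ with $\mathrm{Nm}\,\lambda$ central. Their weight spaces span $V^{\rm Tate}$, of dimension $r=|\mathcal T|$.

Write ${}^LG=\hat G\rtimes\langle\phi\rangle$, where $\phi$ is the geometric Frobenius and $\phi^m=1$. A Satake parameter has the form $s=\gamma\phi$ with $\gamma\in\hat T$. If $O$ is a $\sigma$-orbit of roots of $\hat G$, then $s^{|O|}$ acts on the root spaces in $O$ by a scalar
$$\varepsilon_O(s)=\pm\prod_{\alpha\in O}\alpha(\gamma).$$
Call $O$ *relevant* if $\mathrm{Nm}(\lambda-n\alpha)$ is central for some weight $\lambda$ of $V$, some $\alpha\in O$ and some $n\ge1$. Put
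$$\Delta=\prod_{O\text{ relevant}}(1-\varepsilon_O).$$
This function is invariant under the relative Weyl group and under $\gamma\mapsto\gamma^{-1}$. The Satake isomorphism makes it an element of $\mathcal H_p$.

We call $s$ *general* if $\Delta(s)\neq0$. We call $s$ *strongly general* if $\lambda(s^m)$ is not a root of unity for any weight $\lambda\notin\mathcal T$ of $V$. These are the conditions of [XZ, Definition 1.4.2]; the divisor used there has the same support as $\Delta$.

**Theorem.** *Assume $r>0$. There is an inner form $G'$ of $G$, trivial at all finite places and compact modulo centre at infinity. Let $\mathcal A$ be the space of smooth functions on $G'(\mathbb Q)\backslash G'(\mathbb A_f)$.*

1. *$S_b$ is pure of dimension $d/2$. There are hyperspecial subgroups $K_\lambda\subset G(\mathbb Q_p)$ and an $\mathcal H_K$-equivariant isomorphism*
$$H_d^{\rm BM}(S_b)\cong\bigoplus_{\lambda\in\mathcal T}\mathcal A^{K_\lambda K^p}.$$
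*If the hyperspecial subgroups of $G(\mathbb Q_p)$ are all conjugate, the right side is $\mathcal A^K\otimes V^{\rm Tate}$.*

2. *Let $\pi_f$ be an irreducible $\mathcal H_K$-module whose Satake parameter at $p$ is general. Then the cycle class map $\mathrm{cl}:H_d^{\rm BM}(S_b)\to H^d_c(S,\Lambda(d/2))$ is injective on the $\pi_f$-isotypic part.*

3. *Let $\pi^p$ be an irreducible $\mathcal H^p$-module. Assume one of the following:*
   - *(A) the Shimura variety is one of those in [K92];*
   - *(B) $G_{\rm der}$ is simply connected and anisotropic, and $\pi_{p'}$ is an unramified twist of the Steinberg representation for some $p'\ne p$.*

   *Assume that $\pi_p$ is strongly general whenever $\pi_p\pi^p$ occurs in $H^d(S)$. (It suffices to assume this whenever $\pi_p\pi^p$ occurs in $\mathcal A^K$.) Then $\mathrm{cl}$ maps the $\pi^p$-isotypic part of $H_d^{\rm BM}(S_b)$ isomorphically onto the Tate classes in the $\pi^p$-isotypic part of $H^d(S,\Lambda(d/2))$.*

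The form $G'$ is unique by the Hasse principle for adjoint groups. As in [XZ], $\mathcal H_p$ acts on $H^{\rm BM}_d(S_b)$ by Hecke correspondences between components, and on $H^d(S)$ through the generic fibre. The spherical Hecke algebras of different hyperspecial subgroups are identified by the Satake isomorphism.

This is the main theorem of Xiao and Zhu [XZ, Theorem 1.1.4], without their assumption that the centre is connected, and with one correction. They infer from connectedness of the centre that all hyperspecial subgroups are conjugate [XZ, §1.2], and so state (1) with $K_\lambda=K_p$. Conjugacy holds if $H^1(\mathbb Q_p,Z_G)=0$, but it fails for $U(2)$. Remark 5.1 shows that the groups $K_\lambda$ are then really needed.

### 1.2. Previous work, and what is new

Special cases were known earlier; see [HTX]. The proof of (1) and (2) in [XZ] has three long parts:

- a description of components of affine Deligne–Lusztig varieties by Mirković–Vilonen cycles and crystals;
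- the construction of a category of cohomological correspondences on truncated moduli of local shtukas, which is pulled back to $S$ along a smooth period map;
- the computation of a determinant, in the companion paper [XZ2].

Van den Hove [vdH] adapts this method to splitting models. Zhu [Z25] and Yang–Zhu [YZ] place the second part within the categorical local Langlands correspondence. General results on components are in [Nie, ZZ, HZZ]. I know of no earlier proof of (2) that avoids the second part or the categorical theory containing it.

The new contribution is a proof of (1) and (2) that uses none of these results.

- We construct classes in $H^d(S)$ as fibrewise traces on a bundle of Schubert varieties. They commute with every base change, so we need to know nothing about the period map.
- We construct test cycles on the basic locus by a different, absolute trace. A Fubini formula computes their pairing with our classes. We never need to identify the classes or the cycles with particular components.
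- We then need only the rank of this pairing. A short argument with a closed conjugacy class replaces [XZ2].
- The stabilizers of components are found from the Bruhat decomposition and one Artin–Schreier cover.

We do not recover the other results of [XZ], such as the exotic correspondences or the exact determinant.

Several ideas are borrowed. From [XZ], which builds on [Laf], come the use of morphisms in the Satake category, the Peter–Weyl theorem and the local terms of Frobenius. Steps 1 and 2 in Section 2 follow [GHKR] and [XZ]. Relative traces are developed in [LZ]. Traces of shifted correspondences are used to produce cycles in [XZ, FK, Wa]. The deduction of (3) follows Kottwitz and [XZ, §2], and uses Euler–Poincaré functions as in [KS].

### 1.3. Results used

We pass to perfections freely, as this does not change étale cohomology. Let $\mathrm{Gr}$ be the Witt vector affine Grassmannian [Z17, BS], and write $\mathrm{inv}$ for relative position. A *torsor* on a perfect scheme means a $G$-torsor over its Witt vectors. A *shtuka* is a torsor $\mathcal E$ with an identification $\mathcal E[1/p]=\mathcal E^\sigma[1/p]$ such that $\mathrm{inv}(\mathcal E,\mathcal E^\sigma)=\mu$. Here $\mathcal E^\sigma$ is the Frobenius pullback.

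Parts (1) and (2) use three standard results, all of which are also used in [XZ].

**Uniformization** ([Kim]; [HP, Theorem 3.3.2]; [Z17, §3]; see [KMS] for non-emptiness). The crystalline realization gives a shtuka on $S$. Let $b\in B(G,\mu)$ be basic. There is an inner form $G'$, compact modulo centre at infinity, equal to $J_b$ at $p$ and trivial at the other primes. There is an isomorphism
$$G'(\mathbb Q)\backslash\big(X_\mu(b)\times G(\mathbb A_f^p)/K^p\big)\cong S_b,$$
compatible with prime-to-$p$ Hecke operators. The shtuka pulls back, $G'(\mathbb Q)$-equivariantly, to the tautological shtuka on the affine Deligne–Lusztig variety $X_\mu(b)$.

**Geometric Satake** ([Z17]; [Z20, §2]). There is a monoidal equivalence $R\mapsto P_R$ from representations of $\hat G$ to equivariant perverse sheaves on $\mathrm{Gr}$, with $P_V=\Lambda_{\mathrm{Gr}_\mu}[d]$. If $R$ is a representation of ${}^LG$, then $P_R$ has a Weil structure $\sigma^*P_R\cong P_R$, compatible with convolution. For $e\in\mathrm{End}_{\hat G}(R)$,
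$$z\mapsto\mathrm{tr}(\mathrm{Frob}_z\circ e\mid (P_R)_z)\quad\text{has Satake transform}\quad s\mapsto\mathrm{tr}(se\mid R).\tag{1.1}$$
This is usually stated for $e=1$. For general $e$, averaging over conjugation by $\phi$ changes neither function, and $\mathrm{End}_{{}^LG}(R)$ is spanned by idempotents.

**Local terms** [Va, Proposition 1.2.5 and Theorem 2.1.3]. Lefschetz–Verdier traces commute with proper pushforward. For a correspondence supported on the graph of Frobenius, the local term at a rational point is the trace on the stalk.

The trace formulas needed for (3) are recalled in Section 6.

## 2. The components

In Sections 2 and 4, $G$ denotes the **adjoint** group over $\mathbb Z_p$. We put $K=G(\mathbb Z_p)$ and $\mathcal O=W(k)$. The fixed points of $\sigma$ on $\mathrm{Gr}$ are $\mathrm{Gr}^\sigma=G(\mathbb Q_p)/K$. Let
$$X=\{x\in\mathrm{Gr}:\mathrm{inv}(x,\sigma x)=\mu\}.$$
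Since $\sigma$ permutes the fundamental coweights, a weight $\lambda$ of $V$ lies in $\mathcal T$ exactly when $\lambda=\sigma\nu-\nu$ for some $\nu\in X_*(T)$.

**Proposition 2.1.** *$X$ is pure of dimension $d/2$. The $G(\mathbb Q_p)$-orbits of its irreducible components have representatives $Z_\lambda$, $\lambda\in\mathcal T$, which are projective and have stabilizer $K$.*

*Proof. Step 1: the $B(\mathbb Q_p)$-orbits.* The semi-infinite orbits $\Sigma_\nu=U(\mathcal O[1/p])p^\nu$ partition $\mathrm{Gr}$. Put $U_\nu=p^\nu U(\mathcal O)p^{-\nu}$ and $\lambda=\sigma\nu-\nu$. As $\mu$ is minuscule, $\mathrm{Gr}_\mu$ is a flag variety with Bruhat cells $U(\mathcal O)p^{w\mu}$. Hence $X\cap\Sigma_\nu$ is empty unless $\lambda\in\mathcal T$, and in that case
$$up^\nu\in X\iff L(u):=u^{-1}\sigma(u)\in U_\nu U_{\sigma\nu}.$$

The weight $\lambda$ determines $\nu$ up to $X_*(T)^\sigma$, that is, up to translation by $T(\mathbb Q_p)$. Normalize $\nu$ so that it is dominant and every $\sigma$-orbit of simple roots contains a root $\alpha$ with $\langle\alpha,\nu\rangle=0$. Then $U_\nu$ and $U_{\sigma\nu}$ lie in $U(\mathcal O)$, and Lang's theorem gives
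$$X\cap\Sigma_\nu=\bigsqcup_{u\in U(\mathbb Q_p)/U(\mathbb Z_p)}uX_\nu,\qquad X_\nu=X\cap U(\mathcal O)p^\nu.$$

Work modulo $p^n$ for large $n$. The set $U_\nu U_{\sigma\nu}$ is an orbit of a connected group, so it is smooth and irreducible. The Lang map $L$ is a Galois cover with group $U(\mathbb Z/p^n)$. Thus $X_\nu=L^{-1}(U_\nu U_{\sigma\nu})/U_\nu$ is smooth, and $U(\mathbb Z_p)$ permutes its components transitively. Since $\dim U_\nu=\dim U_{\sigma\nu}$,
$$\dim X_\nu=\dim U_\nu U_{\sigma\nu}/U_{\sigma\nu}=\#\{\alpha>0:\langle\alpha,\lambda\rangle=1\}=d/2.$$
The last equality holds because $d=\#\{\alpha>0:\langle\alpha,\lambda\rangle=\pm1\}$ and $\langle2\rho,\lambda\rangle=0$.

So $X$ is pure of dimension $d/2$, and the $B(\mathbb Q_p)$-orbits of its components are indexed by $\mathcal T$. Let $X_\nu^0$ be the component of $X_\nu$ through $p^\nu$. Let $Z=Z_\lambda$ be its closure, which lies in the Schubert variety $\mathrm{Gr}_{\le\nu}$.

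*Step 2: the opposite Borel subgroup $B^-(\mathbb Z_p)$ stabilizes $Z$.* An element $g\in B^-(\mathbb Z_p)$ fixes $p^\nu$. So $gZ$ is an irreducible subset of $X\cap\mathrm{Gr}_{\le\nu}$ containing $p^\nu$. Since $U(\mathcal O)p^\nu$ is open in $\mathrm{Gr}_{\le\nu}$, the set $X_\nu^0$ is an open neighbourhood of $p^\nu$ in $X\cap\mathrm{Gr}_{\le\nu}$. Therefore $gZ=Z$.

*Step 3: the simple reflections stabilize $Z$.* Take a $\sigma$-orbit of simple roots, of size $e$, and let $M$ be its standard Levi subgroup. Choose $\alpha$ in the orbit with $\langle\alpha,\nu\rangle=0$. The line $\{u_\alpha([t]):t\in k\}$ in the root group lies in $U_\nu$. Let $C$ be the component through $1$ of its preimage under the Lang map of $(U\cap M)(\mathcal O/p^n)$. Then $Cp^\nu\subset X^0_\nu$.

Reduce modulo $p$ and project to the product of the $e$ simple root groups, which $\sigma$ permutes cyclically. There the Lang preimage of the line is the connected curve $y^{p^e}-y=t$, and $C$ maps onto it. So $C$ contains a point with $t=0$ and $y\neq0$. This point lifts to an element $h\in(U\cap M)(\mathbb Z_p)$ that is nontrivial modulo $p$. As $hp^\nu\in X_\nu^0$, we have $hZ=Z$.

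The group $M(\mathbb F_p)$ has two Bruhat cells with respect to $B^-\cap M$, and the reduction of $h$ is not in $B^-$. So $h$ lies in the open cell:
$$h\in B^-(\mathbb Z_p)\,w_M\,B^-(\mathbb Z_p),$$
where $w_M$ represents the relative simple reflection of $M$. By Step 2, $w_MZ=Z$.

*Step 4.* The group $B^-(\mathbb Z_p)$ and the elements $w_M$ generate $K$. The stabilizer of $Z$ is bounded and $K$ is a maximal bounded subgroup, so the stabilizer is $K$. Since $G(\mathbb Q_p)=B(\mathbb Q_p)K$, the orbits found in Step 1 are $G(\mathbb Q_p)$-orbits. ∎

The fundamental class of a perfect variety is defined up to a power of $p$. We fix one for each $Z_\lambda$ and translate it to the other components. This is consistent, because $K$ acts on $Z_\lambda$ through a finite quotient.

## 3. Kernels and traces

Spaces in this section are separated schemes or algebraic spaces of finite type over $k$, or their perfections. The base $S$ is arbitrary. For a closed subspace $D$, let $\Lambda_D$ be its constant sheaf extended by zero, so that $H^n_D(-,F)=\mathrm{Hom}(\Lambda_D,F[n])$.

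A *family* over $S$ is a proper map $f:Y\to S$ with a complex $P\in D^b_c(Y)$, such that the pair $(Y,P)$ is constant étale locally on $S$. Put $\omega_{Y/S}=f^!\Lambda$ and $P^\vee=R\mathcal Hom(P,\omega_{Y/S})$. *Contraction* means the map $P\otimes P^\vee\to\omega_{Y/S}$, and *integration* means the map $f_*\omega_{Y/S}\to\Lambda$.

For two families, the Künneth formula gives
$$P_1^\vee\boxtimes P_2\cong R\mathcal Hom(\mathrm{pr}_1^*P_1,\mathrm{pr}_2^!P_2)\quad\text{on }Y_1\times_SY_2.\tag{3.1}$$
Indeed, étale locally on $S$ this is the formula over a field [SGA5, III, 3.1.1]. For the same reason, $\omega_{Y/S}$ and $P^\vee$ commute with base change.

Let $D\subset Y_1\times_SY_2$ be closed, with projections $\delta_1,\delta_2$. A *correspondence of degree $n$* supported on $D$ is a morphism $u:\delta_{2*}\delta_1^*P_1\to P_2[n]$. By (3.1), it has a unique *kernel*
$$[u]:\Lambda_D\to P_1^\vee\boxtimes P_2[n].$$
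This means that $u$ is obtained by multiplying by $[u]$, contracting, and integrating along $Y_1$.

Suppose the two families are equal, and let $\mathrm{Fix}(D)$ be the intersection of $D$ with the diagonal. Restricting $[u]$ to the diagonal and contracting gives
$$\mathrm{tr}(u)\in H^n_{\mathrm{Fix}(D)}(Y,\omega_{Y/S}).$$
If $\beta\subset\mathrm{Fix}(D)$ is open and closed, integrating the $\beta$-component gives
$$\mathrm{tr}_\beta(u)\in H^n(S).$$

By proper base change, **all these constructions commute with arbitrary base change on $S$**. When $S$ is a point, $\mathrm{tr}(u)$ lies in $H^{\rm BM}_{-n}(\mathrm{Fix}(D))$. If also $n=0$, then $\mathrm{tr}_\beta(u)$ is the usual local term [Va, 1.2.2].

Now suppose we are given the following, with $n$ even:

- a proper space $Q$, a complex $F$ on $Q$, and a self-correspondence $v$ of $F$ of degree $-n$, supported on $C\subset Q\times Q$ with projections $c_1,c_2$;
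- a family $(f:Y\to Q,P)$;
- a correspondence $u$ over $C$ from $c_1^*(Y,P)$ to $c_2^*(Y,P)$, of degree $n$, supported on $D\subset\tilde C:=(f\times f)^{-1}(C)$.

Let $\tilde c_2:C\times_{c_2,Q}Y\to Y$ be the projection. Applying $u$ and then $v$ gives
$$\tilde c_{2*}(c_1^*F\otimes\delta_{2*}\delta_1^*P)\to\tilde c_{2*}(c_1^*F\otimes\tilde c_2^*P)[n]=f^*(c_{2*}c_1^*F)\otimes P[n]\to f^*F\otimes P.$$
This is a self-correspondence $w$ of $f^*F\otimes P$ over $k$. It has degree $0$ and is supported on $D\subset Y\times Y$.

**Lemma 3.1 (Fubini).** *For $\beta$ open and closed in $\mathrm{Fix}(D)$,*
$$\mathrm{tr}_\beta(w)=\big\langle\mathrm{tr}(v),\ \mathrm{tr}_\beta(u|_{\mathrm{Fix}(C)})\big\rangle,$$
*where the pairing is between $H_n^{\rm BM}(\mathrm{Fix}(C))$ and $H^n(\mathrm{Fix}(C))$.*

*Proof.* Integration along $f$ gives, by adjunction, a map $f^*\omega_Q\otimes\omega_{Y/Q}\to\omega_Y$. Under this map, integration over $Y$ is integration along $f$ followed by integration over $Q$. It induces a map $f^*F^\vee\otimes P^\vee\to(f^*F\otimes P)^\vee$. Consider the product of kernels
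$$\Lambda_D\xrightarrow{[u]}\Lambda_{\tilde C}\otimes(P^\vee\boxtimes P)[n]\xrightarrow{[v]\otimes1}(f^*F^\vee\otimes P^\vee)\boxtimes(f^*F\otimes P).$$

To find the correspondence it defines, integrate in two stages, along $Y\times Y\to Q\times Y\to Y$. The factors $F$, $F^\vee$ and $[v]$ are pulled back from $Q\times Q$. By the projection formula, the first stage therefore produces $u$ and the second produces $v$. So the product is the kernel of $w$.

Restricting it to the diagonal and contracting shows that $\mathrm{tr}(w)$ is the composite
$$\Lambda_{\mathrm{Fix}(D)}\to\Lambda_{f^{-1}\mathrm{Fix}(C)}\otimes\omega_{Y/Q}[n]\to f^*\omega_Q\otimes\omega_{Y/Q}\to\omega_Y.$$
The first arrow is $\mathrm{tr}(u|_{\mathrm{Fix}(C)})$ and the second is $\mathrm{tr}(v)\otimes1$. Now integrate the $\beta$-component along $f$ and then over $Q$. ∎

## 4. Classes that detect the components

We return to the adjoint group, so $\hat G$ is simply connected. Let $\mathcal H$ be the spherical Hecke algebra of $(G(\mathbb Q_p),K)$.

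### 4.1. The classes

Let $R$ be a representation of ${}^LG$, put $P=P_R$, and let
$$a\in\mathrm{Hom}_{\hat G}(R,V\otimes R).$$

For a torsor $\mathcal E$ on any base, let $\mathrm{Gr}_{\mathcal E}$ be the twist of $\mathrm{Gr}$ by $\mathcal E$. It classifies modifications of $\mathcal E$. The twisted sheaf $P_{\mathcal E}$, on its support, is a family in the sense of Section 3. For the tautological torsor on $\mathrm{Gr}$ we have $\mathrm{Gr}_{\mathcal E}=\mathrm{Gr}\times\mathrm{Gr}$. In that case we write $P(x,z)$ for $P_{\mathcal E}$, where $x$ is the point of the base.

The morphism $a:P\to P_V*P$ is adjoint to a morphism $P(z)\to P(y,z)[d]$ in the equivariant derived category of $\mathrm{Gr}_\mu\times\mathrm{Gr}$. Let $\mathcal E_1,\mathcal E_2$ be torsors, identified after inverting $p$, with $\mathrm{inv}(\mathcal E_1,\mathcal E_2)=\mu$. Twisting by $\mathcal E_1$ and setting $y=\mathcal E_2$ gives
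$$P_{\mathcal E_1}\to P_{\mathcal E_2}[d]\quad\text{on }\mathrm{Gr}_{\mathcal E_1}=\mathrm{Gr}_{\mathcal E_2}.\tag{4.1}$$

Suppose that $\mathcal E_2=\mathcal E^\sigma$. Frobenius pullback of modifications is a morphism $\Phi:\mathrm{Gr}_{\mathcal E}\to\mathrm{Gr}_{\mathcal E^\sigma}=\mathrm{Gr}_{\mathcal E_1}$ over the base. The Weil structure gives $\Phi^*P_{\mathcal E^\sigma}=P_{\mathcal E}$. So (4.1) pulls back to
$$u_a:\Phi^*P_{\mathcal E_1}\to P_{\mathcal E}[d].$$
This is a correspondence of degree $d$ supported on $\{(\Phi z,z)\}$, and it commutes with base change. For a shtuka we take $\mathcal E_1=\mathcal E$, and $u_a$ is a self-correspondence.

For the tautological shtuka on $X$ we have $\Phi=1\times\sigma$ on $X\times\mathrm{Gr}$, with fixed locus $X\times\mathrm{Gr}^\sigma$. Let $z\in\mathrm{Gr}^\sigma$. On each closed $Z\subset X$ of finite type, the trace of $u_a$ along the fixed points in $Z\times\{z\}$ is a class
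$$\eta_a(z)\in H^d(Z).$$

These classes are compatible with restriction and are equivariant under $G(\mathbb Q_p)$. For fixed $Z$, they vanish for all but finitely many $z$. Hence
$$h_{a,\lambda}(z):=\langle Z_\lambda,\eta_a(z)\rangle$$
defines an element of $\mathcal H$. For a possibly infinite cycle $\xi=\sum_{\lambda}\sum_{g\in G(\mathbb Q_p)/K}\xi_\lambda(g)\,gZ_\lambda$, we get
$$\langle\xi,\eta_a(\cdot)\rangle=\sum_{\lambda\in\mathcal T}\xi_\lambda*h_{a,\lambda}.\tag{4.2}$$

### 4.2. The test cycles

Let $R'$ be another representation of ${}^LG$, and let
$$a'\in\mathrm{Hom}_{\hat G}(R'\otimes V,R').$$
Put $F=P_{R'}$, let $Q$ be its support, and let
$$C=\{(x,y)\in Q\times Q:\mathrm{inv}(x,\sigma y)=\mu\}.$$
On $Q$ we have $c_{2*}c_1^*F[d]=\sigma^*(F*P_V)$. So $a'$ and the Weil structure of $F$ give a correspondence $v:c_{2*}c_1^*F\to F[-d]$. Since $\mathrm{Fix}(C)=X\cap Q$, we obtain
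$$\zeta_{a'}=\mathrm{tr}(v)\in H_d^{\rm BM}(X\cap Q).$$
By Proposition 2.1, this is a finite linear combination of components of $X$.

**Proposition 4.1.** *Let $e_{a',a}=(a'\otimes1)(1\otimes a)\in\mathrm{End}_{\hat G}(R'\otimes R)$. The function $z\mapsto\langle\zeta_{a'},\eta_a(z)\rangle$ lies in $\mathcal H$ and has Satake transform $s\mapsto\mathrm{tr}(s\,e_{a',a})$.*

*Proof.* Let $Y\subset Q\times\mathrm{Gr}$ be the support of $P(x,z)$. Over $(x,y)\in C$, apply Section 4.1 with $\mathcal E_1$ and $\mathcal E$ the tautological torsors at $x$ and $y$. This gives a correspondence $u=u_a$ over $C$, supported on pairs $((x,\sigma z),(y,z))$. Over $\mathrm{Fix}(C)$ it is the correspondence defining $\eta_a$.

Let $w$ be obtained from $u$ and $v$ as in Section 3. By Lemma 3.1, $\langle\zeta_{a'},\eta_a(z)\rangle$ is the local term of $w$ along the fixed points with second coordinate $z$.

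Push $w$ forward along $(x,z)\mapsto z$. The result is a self-correspondence of $F*P$ supported on the graph of Frobenius. By the two facts on local terms in Section 1.3, our number is its trace on the stalk at $z$. By the definition of $w$, the map on this stalk is the composite
$$\begin{aligned}R\Gamma_x\big(F(x)\otimes P(x,z)\big)&\to R\Gamma_{(x,y)\in C}\big(F(x)\otimes P(\sigma y,z)\big)[d]\\&\to R\Gamma_y\big(F(\sigma y)\otimes P(\sigma y,z)\big)\\&\cong R\Gamma_y\big(F(y)\otimes P(y,z)\big).\end{aligned}$$
The first arrow is induced by (4.1), that is, by $a$, and the second by $a'$. Together they are the stalk of
$$F*P\to F*P_V*P\to F*P,$$
which is $e_{a',a}$. The last isomorphism is $\mathrm{Frob}_z$. Now apply (1.1). ∎

### 4.3. The rank

**Lemma 4.2.** *If $s\in\hat T\phi$ is general, the matrix $\big(\mathrm{tr}(s\,e_{a',a})\big)_{a',a}$ has rank at least $r$.*

*Proof.* The element $s$ is semisimple, so its $\hat G$-conjugacy class is closed [Bo, 9.2]. Its centralizer $H\subset\hat G$ is connected and reductive, because $\hat G$ is simply connected [St, §8].

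The Lie algebra of $H$ is spanned by $\hat{\mathfrak t}^\sigma$ and by one vector in $\bigoplus_{\alpha\in O}\hat{\mathfrak g}_\alpha$ for each orbit $O$ with $\varepsilon_O(s)=1$. The subspace of $V$ killed by $\hat{\mathfrak t}^\sigma$ is $V^{\rm Tate}$. If $\varepsilon_O(s)=1$, then $O$ is not relevant, so $\lambda+\alpha$ is not a weight of $V$ for $\lambda\in\mathcal T$ and $\alpha\in O$. Hence $V^H=V^{\rm Tate}$ has dimension $r$.

View $a$ as an element of $(V\otimes\mathrm{End}\,R)^{\hat G}$, and put $f_a(g)=\mathrm{tr}_R((1\otimes g)a)\in V$. Define $f_{a'}(g)\in V^*$ in the same way. Expanding in a basis of $V$ gives
$$\mathrm{tr}(s\,e_{a',a})=\langle f_{a'}(s),f_a(s)\rangle.$$

By the Peter–Weyl theorem, every $\hat G$-equivariant regular map ${}^LG\to V$ has the form $f_a$. Given $x\in V^H$, the map $gsg^{-1}\mapsto gx$ is regular on the closed class of $s$. Extend it to ${}^LG$ and apply the Reynolds operator. This gives an $a$ with $f_a(s)=x$. Likewise every element of $(V^*)^H$ has the form $f_{a'}(s)$. As $H$ is reductive, the pairing between $(V^*)^H$ and $V^H$ is perfect. ∎

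**Proposition 4.3.** *There is an integer $N$ with the following property. If a possibly infinite cycle $\xi$ on $X$ satisfies $\langle\xi,\eta_a(z)\rangle=0$ for all $a$ and $z$, then $\xi_\lambda*\Delta^N=0$ for all $\lambda$.*

*Proof.* Averaging $\zeta_{a'}$ over $K$ does not change the function in Proposition 4.1. So we may assume that its coordinates $\zeta_{a',\lambda}$ lie in $\mathcal H$. Taking Satake transforms in (4.2) gives
$$\sum_\lambda\zeta_{a',\lambda}(s)\,h_{a,\lambda}(s)=\mathrm{tr}(s\,e_{a',a}).$$
By Lemma 4.2, the vectors $(h_{a,\lambda}(s))_\lambda$ span $\Lambda^r$ whenever $\Delta(s)\ne0$.

Let $\mathcal M\subset\mathcal H^r$ be the submodule generated by the vectors $(h_{a,\lambda})_\lambda$. By Nakayama's lemma and the Nullstellensatz, $\Delta^N\mathcal H^r\subset\mathcal M$ for some $N$. By (4.2), the hypothesis on $\xi$ says that $\sum_\lambda\xi_\lambda*h_\lambda=0$ for all $(h_\lambda)\in\mathcal M$. The claim follows. ∎

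## 5. Proof of (1) and (2)

Now $G$ is again the group of the Shimura datum. The spaces $\mathrm{Gr}$ and $X$ still refer to $G_{\rm ad}$.

**Proof of (1).** Choose $\lambda_0\in\mathcal T$. Then $b=p^{\lambda_0}$ represents the basic class in $B(G,\mu)$. Write $\lambda_{0,\rm ad}=\sigma\nu_0-\nu_0$. Conjugation by $p^{\nu_0}$ identifies $J_b$ with $G_{\mathbb Q_p}$. So the group $G'$ in the uniformization has the stated properties.

The map $g\mapsto p^{\nu_0}g_{\rm ad}$ identifies each connected component of $\mathrm{Gr}_G$ with a connected component of $\mathrm{Gr}$. The variety $X_\mu(b)$ lies in the components indexed by $\pi_1(G)^\sigma$. It is thus a disjoint union of pieces, each identified with the part of $X$ in one component of $\mathrm{Gr}$. The index $\omega\in\pi_1(G_{\rm ad})$ of that component satisfies $\sigma\omega-\omega=[\mu]$.

Say that the components $gZ_\lambda$ have *type* $\lambda$. The map $G_{\rm ad}(\mathbb Q_p)\to\pi_1(G_{\rm ad})^\sigma$ is surjective, and its kernel is the product of the image of $G_{\rm sc}(\mathbb Q_p)$ with any hyperspecial subgroup. By Proposition 2.1, the components of type $\lambda$ in each piece therefore form exactly one $G_{\rm sc}(\mathbb Q_p)$-orbit.

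Since $G(\mathbb Q_p)\to\pi_1(G)^\sigma$ is also surjective, $G(\mathbb Q_p)$ acts transitively on the components of $X_\mu(b)$ of type $\lambda$. The stabilizer of one of them consists of the elements that fix a certain hyperspecial vertex and have trivial image in $\pi_1(G)$. This is a hyperspecial subgroup $K_\lambda$.

By uniformization, $S_b$ is proper and pure of dimension $d/2$, and its set of components is
$$\bigsqcup_{\lambda\in\mathcal T}G'(\mathbb Q)\backslash G'(\mathbb A_f)/K_\lambda K^p,$$
compatibly with Hecke operators. ∎

**Proof of (2).** Push the shtuka on $S$ out to $G_{\rm ad}$ and call it $\mathcal E$. Section 4.1 gives an endomorphism $\Phi$ of $\mathrm{Gr}_{\mathcal E}$ over $S$, and self-correspondences $u_a$ of $P_{\mathcal E}$.

Write $\mathcal X=X_\mu(b)\times G(\mathbb A_f^p)/K^p=\bigsqcup_iX_i$, with $i\in\pi_1(G)^\sigma\times G(\mathbb A_f^p)/K^p$. As above, each $X_i$ is identified with an open and closed part of $X$. The group $\Gamma=G'(\mathbb Q)$ is discrete in $G'(\mathbb A_f)$, and $K^p$ is small. So $\Gamma$ acts freely on the components of $\mathcal X$, and on the pairs $(i,z)$ with $z\in\mathrm{Gr}^\sigma$.

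If $\Phi$ has a fixed point over a geometric point of $S$, then the adjoint isocrystal there is trivial, so the point is basic. Over $S_b$, uniformization identifies $\mathrm{Gr}_{\mathcal E}$ with $\Gamma\backslash(\mathcal X\times\mathrm{Gr})$ and $\Phi$ with $1\times\sigma$. Therefore
$$\mathrm{Fix}(\Phi)=\Gamma\backslash(\mathcal X\times\mathrm{Gr}^\sigma).$$
Fix $i$, $z$ and $a$. The image of $X_i\times\{z\}$ is open and closed in $\mathrm{Fix}(\Phi)$. Let $\beta$ be its intersection with the support of $P_{\mathcal E}$. We obtain a class on the whole special fibre,
$$\eta=\mathrm{tr}_\beta(u_a)\in H^d(S).$$

By base change, the pullback of $\eta$ to a component $Z\subset X_{i'}$ is $\sum\eta_a(\gamma z)$, summed over $\gamma\in\Gamma$ with $\gamma i=i'$. Regard $\xi\in H_d^{\rm BM}(S_b)$ as a $\Gamma$-invariant cycle on $\mathcal X$. Then
$$\langle\mathrm{cl}(\xi),\eta\rangle=\sum_{Z\bmod\Gamma}\xi(Z)\sum_{\gamma:\ \gamma^{-1}Z\subset X_i}\langle\gamma^{-1}Z,\eta_a(z)\rangle=\langle\xi|_{X_i},\eta_a(z)\rangle.$$

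If $\mathrm{cl}(\xi)=0$, Proposition 4.3 shows that $\Delta^N$ kills $\xi|_{X_i}$ for every $i$. The Satake transform of $\Delta$ involves only the coroot lattice of $G$. So $\Delta$ is supported on the neutral component of the affine Grassmannian, which is the same for $G$ and $G_{\rm ad}$. It therefore preserves each $X_i$ and acts there in the same way for both groups. We conclude that
$$\Delta^N\cdot\ker(\mathrm{cl})=0.$$
On the $\pi_f$-isotypic part, $\Delta$ acts by the nonzero scalar $\Delta(s)$. ∎

**Remark 5.1.** The following example, which is not used in the proofs, shows why (1) needs the groups $K_\lambda$. Let $E$ be a quartic CM field in which $p$ is inert. Let $G=G(U(1)\times U(2))$ be defined using $E$, with rational similitudes and with $U(2)$ quasi-split. This gives a PEL datum with connected centre and $r=2$.

At $p$ we have $G_{\rm ad}=\mathrm{Res}_{\mathbb Q_{p^2}/\mathbb Q_p}\mathrm{PGL}_2$, and the two normalized cocharacters $\nu$ of Section 2 are $(1,0)$ and $(0,1)$. So within one connected component of $\mathrm{Gr}$, the two types of components correspond to vertices of opposite parity in the tree. As $G(\mathbb Q_p)$ preserves parity, the two $K_\lambda$ are not conjugate.

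Take an endoscopic packet for $G'$ that is trivial at infinity and unramified at $p$. It has two members at $p$, one spherical for each $K_\lambda$. By the multiplicity formula [LL, KMSW], exactly one of them completes a given member $\pi^p$ to an automorphic representation, with multiplicity one. So $\pi^p$ occurs once in $H_d^{\rm BM}(S_b)$, whereas its multiplicity in $\mathcal A^K\otimes V^{\rm Tate}$ is even.

## 6. Proof of (3)

In both cases $G_{\rm der}$ is simply connected and anisotropic, so the integral model is proper [MP]. Let $\mathsf H^i$ be the direct limit over all levels of the cohomology of the Shimura variety. The representations $\mathsf H^i$ and $\mathcal A$ are admissible and semisimple. Their constituents are finite parts of unitary automorphic representations of $G$ and $G'$ respectively. We regard $\pi^p$ as a representation of $G(\mathbb A_f^p)$, and we may assume that it occurs in one of them.

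In case (A), call every test function on $G(\mathbb A_f)$ *good*. In case (B), put $F=\mathbb Q_{p'}$ and let $A$ be the maximal split central torus of $G_F$. Let $f_{\rm EP}$ be Kottwitz's Euler–Poincaré function on $G(F)/A(F)$ [K88, §2]. Call $f=f^{p'}f_{p'}$ *good* if
$$f_{p'}=f_{\rm EP}\cdot\psi\quad\text{with}\quad\psi\in C_c^\infty((G/G_{\rm der})(F)).$$

**Proposition 6.1.** *Let $q\notin\{2,\ell,p'\}$ be a prime, let $K_q$ be hyperspecial, and let $\mathfrak q\mid q$ be a place of the reflex field of degree $n$. Let $f=f^q1_{K_q}$ be good. Let $f_{q,j}$ be the spherical function with Satake transform $q^{njd/2}\mathrm{tr}(s^{nj}\mid V)$. Then for all $j\ge0$,*
$$\sum_i(-1)^i\mathrm{tr}(f\,\mathrm{Frob}_{\mathfrak q}^j\mid\mathsf H^i)=\mathrm{tr}(f^qf_{q,j}\mid\mathcal A).\tag{6.1}$$
*This holds for every identification $G'(\mathbb A_f)\cong G(\mathbb A_f)$ compatible with the inner twist.*

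*Proof.* Both sides are linear combinations of $j$th powers of nonzero numbers, so we may take $j$ large. We use the point counting formula [KSZ, Theorem 2], in the form [K90, (4.2)]. It expresses the left side as
$$\tau(G)\sum_{\gamma_0}\ \sum_{\kappa\in\mathfrak K(I/\mathbb Q)}\ \sum_{(\gamma,\delta)}\langle\alpha(\gamma_0;\gamma,\delta),\kappa\rangle\,e(\gamma,\delta)\,O_\gamma(f^q)\,TO_\delta(\varphi_{nj})\,\mathrm{vol}(\gamma_0)^{-1}.$$
Here $\gamma_0$ runs over the $\mathbb R$-elliptic stable classes in $G(\mathbb Q)$, and $I$ is its centralizer. The elements $\gamma$ run over the $G(\mathbb A_f^q)$-classes in the stable class of $\gamma_0$, and the elements $\delta$ over the twisted classes with norm $\gamma_0$. The function $\varphi_{nj}$ is the characteristic function of the double coset of $\mu$ over $\mathbb Q_{q^{nj}}$. The sign $e$ is the product of the Kottwitz signs at all places. Finally, $\mathrm{vol}(\gamma_0)$ is the volume of the inner form of $I(\mathbb R)$ that is compact modulo centre, taken modulo $A_G(\mathbb R)^0$, where $A_G$ is the maximal $\mathbb Q$-split central torus.

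Apply the trace formula for $G'$ with the constant function of total mass one on $G'(\mathbb R)/A_G(\mathbb R)^0$. By [K86, §9], the right side of (6.1) is
$$\tau(G')\sum_{\gamma_0}\ \sum_{\kappa\in\mathfrak K(I/\mathbb Q)}\ \sum_{\gamma}\langle\mathrm{inv}(\gamma_0,\gamma),\kappa\rangle\,e(\gamma)\,O_\gamma(f^qf_{q,j})\,\mathrm{vol}(\gamma_0)^{-1}.$$
Now $\gamma_0$ runs over the stable classes in $G'(\mathbb Q)$, and $\gamma$ over the $G'(\mathbb A_f)$-classes in the stable class. There is no sum at infinity, since a stable class in $G'(\mathbb R)$ is a single conjugacy class.

We have $\tau(G)=\tau(G')$ by [K88]. The two sets of $\gamma_0$ correspond bijectively. Indeed, each $\gamma_0$ lies in an $\mathbb R$-elliptic maximal $\mathbb Q$-torus. Such a torus transfers to the other group at every place, and hence globally, because it is elliptic at one place [LR, Lemma 5.6].

The terms with $\kappa=1$ agree. This is the base change fundamental lemma [Cl, La], which identifies the stable twisted orbital integral of $\varphi_{nj}$ with the stable orbital integral of $f_{q,j}$; see [K90, §7].

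In case (A) there are no other terms [K92, Lemma 2]. In case (B), Theorems 1 and 2 of [K88] show that $e(G_\gamma)O_\gamma(f_{p'})$ is constant on semisimple stable classes, and zero on non-elliptic ones. If $\gamma_0$ is elliptic over $F$, then $\mathfrak K(I/\mathbb Q)$ injects into $\mathfrak K(I/F)$, since both are subgroups of $Z(\hat I)/Z(\hat G)$. The group $\mathfrak K(I/F)$ is dual to the finite group parametrizing the classes in the local stable class. So for $\kappa\ne1$ the sum at $p'$ vanishes in both formulas. ∎

**Lemma 6.2.** *There is a good $f^p$ that has nonzero trace on $\pi^p$, and trace zero on every other representation of $G(\mathbb A_f^p)$ occurring in $\mathsf H^*$ or $\mathcal A$ at hyperspecial level at $p$.*

*Proof.* At any fixed level only finitely many representations occur. Case (A) follows from linear independence of characters.

In case (B), write $\pi_{p'}=\mathrm{St}\otimes\chi$. Take $\psi=\chi^{-1}\psi_0$, with $\psi_0$ invariant under the maximal compact subgroup of $(G/G_{\rm der})(F)$. The level of $f_{p'}$ does not depend on $\psi_0$, so only finitely many representations $\rho$ are in question. Choose $f^{p,p'}$ to single out those with $\rho^{p,p'}\cong\pi^{p,p'}$.

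The function $\psi_0$ lives on a lattice containing $A(F)/A(\mathbb Z_{p'})$ with finite index. Choose a finitely supported function on this sublattice whose Fourier transform is $1$ at the trivial character and $0$ at the nontrivial central characters of the $\rho_{p'}\chi^{-1}$. Define $\psi_0$ by placing a translate of it on each coset. Then $\mathrm{tr}\,\rho_{p'}(f_{p'})$ vanishes unless $\rho_{p'}\chi^{-1}$ is trivial on $A(F)$. In that case it equals $\mathrm{tr}(\rho_{p'}\chi^{-1})(f_{\rm EP})$.

We now use Casselman's theorem ([K88, §2]; [BW, XI.3]). The trace of $f_{\rm EP}$ on $\mathrm{St}$ is $\pm1$. Its trace on any other irreducible unitary representation is zero, unless that representation is trivial on an isotropic simple factor of $G_{\rm der}(F)$.

This exception cannot occur. If it did, strong approximation would show that $\rho$ is trivial on $H(\mathbb A_f)$, where $H$ is the corresponding $\mathbb Q$-simple factor of $G_{\rm der}$. Then $\pi^{p,p'}$ would be trivial on $H$. Strong approximation at another isotropic place would make $\pi_{p'}$ trivial on $H(F)$, which is false. ∎

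**Proof of (3).** Define the semisimple $\mathcal H_p$-modules
$$W^i=\mathrm{Hom}(\pi^p,(\mathsf H^i)^{K_p}),\qquad M=\mathrm{Hom}(\pi^p,\mathcal A^{K_p}),\qquad M_\lambda=\mathrm{Hom}(\pi^p,\mathcal A^{K_\lambda}).$$

First apply (6.1) with $j=0$, a large auxiliary prime $q$, the function $f^p$ of Lemma 6.2, and any $f_p\in\mathcal H_p$. This gives an equality of virtual $\mathcal H_p$-modules,
$$\sum_i(-1)^i[W^i]=\dim V\cdot[M].$$
Each $K_\lambda$ is conjugate to $K_p$ under $G_{\rm ad}(\mathbb Q_p)$. Changing the identification at $p$ gives the same equality for $M_\lambda$, so $M_\lambda\cong M$.

The equality also shows that each $\pi_p$ in $M$ occurs in some $W^i$ with $i$ even. Since $d$ is even, hard Lefschetz for the canonical bundle shows that $\pi_p$ occurs in $W^d$. So under either form of the hypothesis, every Satake parameter $s$ of $M$ is strongly general.

Let $s$ be such a parameter and let $\lambda_0\in\mathcal T$. Then $\lambda_0(s^m)$ is the value of the central character at $p^{\mathrm{Nm}\,\lambda_0}$. It is a root of unity, because $G'(\mathbb Q)\backslash G'(\mathbb A_f)/K$ is finite. Hence exactly $r$ eigenvalues of $s^m$ on $V$ are roots of unity.

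Moreover, $s$ is general. If $O$ is relevant, then $\mathrm{Nm}\,\lambda=\mathrm{Nm}\,\lambda_0+n'\,\mathrm{Nm}\,\alpha$ for some weight $\lambda\notin\mathcal T$, some $\alpha\in O$ and some $n'\geq 1$. So $\varepsilon_O(s)=1$ would give $\lambda(s^m)=\lambda_0(s^m)$, a root of unity.

By (1) and (2), the cycle class map therefore embeds $\bigoplus_\lambda M_\lambda$ into the space of Tate classes of $W^d(d/2)$. The image has dimension $r\dim M$.

Finally, apply (6.1) with $q=p$:
$$\sum_i(-1)^i\mathrm{tr}\big(\mathrm{Frob}^j\mid W^i(d/2)\big)=\sum_s\mathrm{tr}(s^{nj}\mid V),$$
where $s$ runs over the parameters of $M$ with multiplicity. By Deligne's purity theorem, only $W^d(d/2)$ can have Frobenius eigenvalues that are roots of unity. Comparing the two sides, it has exactly $r\dim M$ of them. So its Tate classes form a space of dimension at most $r\dim M$, and the cycle class map is onto. ∎

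## References

- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [BS] B. Bhatt, P. Scholze, Projectivity of the Witt vector affine Grassmannian, *Invent. Math.* 209 (2017).
- [BW] A. Borel, N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., AMS, 2000.
- [Cl] L. Clozel, The fundamental lemma for stable base change, *Duke Math. J.* 61 (1990).
- [FK] T. Feng, A. Khan, Modularity of higher theta series II, arXiv:2403.19711.
- [GHKR] U. Görtz, T. Haines, R. Kottwitz, D. Reuman, Dimensions of some affine Deligne–Lusztig varieties, *Ann. Sci. ÉNS* 39 (2006).
- [HP] B. Howard, G. Pappas, Rapoport–Zink spaces for spinor groups, *Compos. Math.* 153 (2017).
- [HTX] D. Helm, Y. Tian, L. Xiao, On Tate conjecture for the special fibers of some unitary Shimura varieties, arXiv:1410.2343.
- [HZZ] X. He, R. Zhou, Y. Zhu, Stabilizers of irreducible components of affine Deligne–Lusztig varieties, arXiv:2109.02594.
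- [K86] R. Kottwitz, Stable trace formula: elliptic singular terms, *Math. Ann.* 275 (1986).
- [K88] R. Kottwitz, Tamagawa numbers, *Ann. of Math.* 127 (1988).
- [K90] R. Kottwitz, Shimura varieties and λ-adic representations, in *Automorphic Forms, Shimura Varieties, and L-functions I*, Academic Press, 1990.
- [K92] R. Kottwitz, On the λ-adic representations associated to some simple Shimura varieties, *Invent. Math.* 108 (1992).
- [Ki] M. Kisin, Integral models for Shimura varieties of abelian type, *J. Amer. Math. Soc.* 23 (2010).
- [Kim] W. Kim, Rapoport–Zink uniformization of Hodge-type Shimura varieties, *Forum Math. Sigma* 6 (2018).
- [KMS] M. Kisin, K. Madapusi Pera, S. W. Shin, Honda–Tate theory for Shimura varieties, *Duke Math. J.* 171 (2022).
- [KMSW] T. Kaletha, A. Minguez, S. W. Shin, P.-J. White, Endoscopic classification of representations: inner forms of unitary groups, arXiv:1409.3731.
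- [KS] A. Kret, S. W. Shin, Galois representations for general symplectic groups, *J. Eur. Math. Soc.* 25 (2023).
- [KSZ] M. Kisin, S. W. Shin, Y. Zhu, The stable trace formula for Shimura varieties of abelian type, arXiv:2110.05381.
- [La] J.-P. Labesse, Fonctions élémentaires et lemme fondamental pour le changement de base stable, *Duke Math. J.* 61 (1990).
- [Laf] V. Lafforgue, Chtoucas pour les groupes réductifs et paramétrisation de Langlands globale, *J. Amer. Math. Soc.* 31 (2018).
- [LL] J.-P. Labesse, R. Langlands, L-indistinguishability for SL(2), *Canad. J. Math.* 31 (1979).
- [LR] R. Langlands, M. Rapoport, Shimuravarietäten und Gerben, *J. reine angew. Math.* 378 (1987); translation, arXiv:2504.18119.
- [LZ] Q. Lu, W. Zheng, Categorical traces and a relative Lefschetz–Verdier formula, *Forum Math. Sigma* 10 (2022).
- [MP] K. Madapusi Pera, Toroidal compactifications of integral models of Shimura varieties of Hodge type, *Ann. Sci. ÉNS* 52 (2019).
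- [Nie] S. Nie, Irreducible components of affine Deligne–Lusztig varieties, *Camb. J. Math.* 10 (2022).
- [SGA5] A. Grothendieck et al., *Cohomologie ℓ-adique et fonctions L*, Lecture Notes in Math. 589.
- [St] R. Steinberg, Endomorphisms of linear algebraic groups, *Mem. Amer. Math. Soc.* 80 (1968).
- [Va] Y. Varshavsky, Lefschetz–Verdier trace formula and a generalization of a theorem of Fujiwara, *Geom. Funct. Anal.* 17 (2007).
- [vdH] T. van den Hove, Cycles on splitting models of Shimura varieties, arXiv:2603.08870.
- [Wa] Z. Wang, Special cycle on shtukas and categorical trace, arXiv:2509.05526.
- [XZ] L. Xiao, X. Zhu, Cycles on Shimura varieties via geometric Satake, arXiv:1707.05700.
- [XZ2] L. Xiao, X. Zhu, On vector-valued twisted conjugation invariant functions on a group, arXiv:1802.05299.
- [YZ] X. Yang, X. Zhu, On the generic part of the cohomology of Shimura varieties of abelian type, arXiv:2505.04329.
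- [Z17] X. Zhu, Affine Grassmannians and the geometric Satake in mixed characteristic, *Ann. of Math.* 185 (2017).
- [Z20] X. Zhu, A note on integral Satake isomorphisms, arXiv:2005.13056.
- [Z25] X. Zhu, Tame categorical local Langlands correspondence, arXiv:2504.07482.
- [ZZ] R. Zhou, Y. Zhu, Twisted orbital integrals and irreducible components of affine Deligne–Lusztig varieties, *Camb. J. Math.* 8 (2020).
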